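\documentclass{article}
\usepackage[margin=.73in]{geometry}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Critical separations in the acoustic Casimir pressure for arbitrary spectra\\ and for plates of finite impedance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract}. We determine where the acoustic Casimir force between closely spaced, imperfectly reflecting plates changes sign. When the product $\eta$ of the reflection coefficients is a real constant, we prove that the critical separation scales as $(1-\eta)^{1/2}$ if and only if the noise spectrum has a finite inverse second moment. An infrared tail $q^{\alpha}$ with $0<\alpha<1$ gives the exponent $\alpha/(1+\alpha)$ instead. We then treat thin passive plates, whose reflectivity is complex and depends on frequency and angle. Such plates always attract at contact, and they attract at every separation if they are sufficiently resistive. Heavy plates with small loss repel within a window of separations, whose outer edge we obtain in closed form. For lossless plates this edge scales as $(1-|\eta|)^{1/4}$.

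\section*{Introduction}

Band-limited noise pushes two parallel plates together or apart, depending on their separation $L$. This acoustic counterpart of the Casimir force [1] was measured by Larraza et al.\ [2], who also calculated it for perfect reflectors. B\'arcenas et al.\ [3] extended the calculation to reflection coefficients with an arbitrary product $\eta$. Ellingsen [4] studied the electromagnetic version of the model with constant $\eta$.

Liebau [5] found that, for constant $\eta$ slightly below 1, the force is strongly repulsive at contact and changes sign at a small critical separation $L_c$. A formal expansion gave $q_0L_c\approx\sqrt{3(1-\eta)/2}$ for noise of a single wavenumber $q_0$, and a similar law for a flat band. The next coefficient was found numerically, and parabolic spectra were seen to behave in the same way. To our knowledge this is the most detailed description of the small-separation behavior so far. In this work we lift its restrictions on both the spectrum and the reflectivity.

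For constant $\eta$, we isolate the one resonance responsible for the singularity and bound the rest. This gives the exact range of validity of the square-root law, the laws that replace it for power-law infrared tails, and closed forms for the numerical coefficients of [5]. It also shows that a very small phase of $\eta$ changes $L_c$ at leading order.

The phase cannot be ignored for a thin plate, since it is tied to the transmission. We therefore calculate the pressure for plates of arbitrary passive impedance. The scattering method is standard: it has been used for absorbing slabs in thermal radiation [6] and for optical forces between beam splitters [7,8], and resonant forces between structured plates in a coherent sound field are studied in [9]. What is new here is the resulting description of the sign of the force. The repulsion at contact disappears, and a repulsive barrier forms at a finite separation. The barrier is produced by the mass--air--mass resonance, familiar from sound transmission through double walls [10], and it leads to a different critical exponent.

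\section*{Constant reflectivity}

As in [2,3,5], the plates are infinite and the fluid is inviscid. Let $G(q)\,dq$ be the energy density of the isotropic noise in the wavenumber interval $dq$, with spectral lines at $q>0$ allowed. We assume that $E\equiv\int_0^\infty G\,dq$ is finite and nonzero, and write $\langle\cdot\rangle$ for the average with weight $G/E$. A spectrum is \textit{band-limited} if it vanishes outside $[q_1,q_2]$ with $0<q_1\le q_2<\infty$. The symbol $\simeq$ means that the ratio of the two sides tends to 1. Counting repulsion as positive, the pressure is [3,5]
\begin{equation}\label{P}
P=E\langle K\rangle,\qquad K=\text{Re}\int_{-1}^{1}du\,\frac{u^2}{\eta^{-1}e^{-2iux}-1},\qquad x\equiv qL,
\end{equation}
where $u$ is the cosine of the angle of incidence.

First let $\eta=e^{-2\gamma}$ with $\gamma>0$. Then $K=-\frac13+\int_0^1du\,u^2\mathcal{D}(ux)$, where by Poisson summation
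\begin{equation}\label{D}
\mathcal{D}(y)\equiv\frac{1-\eta^2}{1-2\eta\cos 2y+\eta^2}=\sum_{n=-\infty}^{\infty}\frac{\gamma}{\gamma^2+(y-n\pi)^2}.
\end{equation}
The pressure is continuous in $L$ and positive at $L=0$. We define $L_c$ as its first zero, with $L_c=\infty$ if there is none. Separating the term $n=0$ gives
\begin{equation}\label{split}
K=-\frac13+\frac1\gamma\,\kappa\!\left(\frac{x}{\gamma}\right)+R(x),\qquad
\kappa(s)\equiv\int_0^1\frac{u^2\,du}{1+s^2u^2}=\frac{s-\arctan s}{s^3},
\end{equation}
with $R\ge0$. For $|y|\le\pi/2$, the terms $n\neq0$ sum to at most $\gamma(\csc^2y-y^{-2})\le\gamma(1-4/\pi^2)$. Hence $R\le\gamma/5$ for $x\le\pi/2$. For larger $x$, we use the fact that $\mathcal{D}$ has mean 1 between consecutive multiples of $\pi/2$, so that $R\le x^{-1}\int_0^x\mathcal{D}\,dy\le2$. For every spectrum, every $L$ and every $0<\eta<1$, it follows that
\begin{equation}\label{bound}
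0\le\frac{P}{E}+\frac13-S(L)\le\frac{\gamma}{5}+\frac{2}{E}\int_{\pi/2L}^{\infty}dq\,G(q),\qquad
S(L)\equiv\frac1\gamma\left\langle\kappa\!\left(\frac{qL}{\gamma}\right)\right\rangle .
\end{equation}

This reduces the problem to the decreasing function $S$. Suppose that, as $\gamma\to0$, a length $\ell(\gamma)\to0$ satisfies $S(\lambda\ell)\to\lambda^{-p}/3$ for some $p>0$ and all $\lambda>0$. For $\lambda<1$, the lower bound in \eqref{bound} eventually makes $P$ positive on all of $[0,\lambda\ell]$. For $\lambda>1$, the upper bound eventually makes $P(\lambda\ell)$ negative. Therefore $L_c\simeq\ell$.

To find $\ell$, note that $s^2\kappa(s)$ is less than 1 and tends to 1 as $s\to\infty$. If $\langle q^{-2}\rangle$ is finite, dominated convergence gives $S\simeq\gamma\langle q^{-2}\rangle/L^2$ as $L/\gamma\to\infty$, so $\ell^2=3\gamma\langle q^{-2}\rangle$. If $\langle q^{-2}\rangle$ is infinite, Fatou's lemma gives $S(\lambda\sqrt\gamma)\to\infty$ for every $\lambda$, so $L_c/\sqrt\gamma\to\infty$. The square-root law thus holds \textit{exactly} when this moment is finite.

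Now suppose that $G(q)/E\simeq gq^\alpha$ as $q\to0$, with $g>0$ and $-1<\alpha\le1$. Wavenumbers above a fixed $q'$ contribute at most $\gamma/(q'L)^2$ to $S$. Those below $q'$ contribute $g\gamma^\alpha L^{-1-\alpha}\int_0^{q'L/\gamma}ds\,s^\alpha\kappa(s)$, up to a factor that is arbitrarily close to 1 when $q'$ is small. The second contribution dominates as $L/\gamma\to\infty$. The integral form of $\kappa$ gives
\begin{equation*}
\int_0^\infty ds\,s^\alpha\kappa(s)=\int_0^1du\,u^{1-\alpha}\int_0^\infty\frac{s^\alpha\,ds}{1+s^2}=\frac{\pi}{2(2-\alpha)\cos(\pi\alpha/2)}\equiv C_\alpha,\qquad|\alpha|<1,
\end{equation*}
while for $\alpha=1$ the integral grows like the logarithm of its upper limit. Hence
\begin{equation}\label{tail}
S\simeq\frac{gC_\alpha\gamma^\alpha}{L^{1+\alpha}}\quad(|\alpha|<1),\qquad\qquad
S\simeq\frac{g\gamma}{L^2}\ln\frac{L}{\gamma}\quad(\alpha=1).
\end{equation}
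We can take $\ell^{1+\alpha}=3gC_\alpha\gamma^\alpha$ for $0<\alpha<1$, and $\ell^2=\frac32g\gamma\ln(1/\gamma)$ for $\alpha=1$. Since $1-\eta\simeq2\gamma$, we have as $\eta\to1$
\begin{equation}\label{Lc}
\boxed{L_c\simeq\begin{cases}
\left[\dfrac32\langle q^{-2}\rangle(1-\eta)\right]^{1/2}, & \langle q^{-2}\rangle<\infty,\\[3ex]
\left[\dfrac34\,g\,(1-\eta)\ln\dfrac{1}{1-\eta}\right]^{1/2}, & \alpha=1,\\[3ex]
\left[\dfrac{3\pi g\,(1-\eta)^\alpha}{2^{1+\alpha}(2-\alpha)\cos(\pi\alpha/2)}\right]^{1/(1+\alpha)}, & 0<\alpha<1.
\end{cases}}
\end{equation}
The first line contains both laws of [5], because $\langle q^{-2}\rangle=q_0^{-2}$ for a line and $\langle q^{-2}\rangle=1/q_1q_2$ for a flat band. It also explains why the width of a narrow peak hardly matters.

For $\alpha\le0$ the repulsive region does not shrink to zero. Applying \eqref{bound} and \eqref{tail} at fixed $L$ gives $\liminf L_c\ge3\pi g/4$ for $\alpha=0$, and $L_c\to\infty$ for $\alpha<0$. In the former case $ES\to\pi G(0)/4L$. This is the amount needed to cancel the wideband attraction of perfect reflectors, in agreement with the vanishing wideband force found in [5].

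More can be said for a band-limited spectrum. Since $\mathcal{D}$ decreases strictly on $[0,\pi/2]$, so does $P$ on $[0,\pi/2q_2]$. For $\eta$ near 1, $L_c$ is therefore the only zero in that range, and it is a stable equilibrium. Furthermore,
\begin{equation}\label{expand}
\frac1\gamma\,\kappa\!\left(\frac x\gamma\right)=\frac{\gamma}{x^2}-\frac{\pi\gamma^2}{2x^3}+\frac{\gamma^2}{x^3}\arctan\frac{\gamma}{x},
\end{equation}
and $R$ is analytic near $x=\gamma=0$. Setting $L=\lambda\sqrt\gamma$ thus makes $P$ an analytic function of $\sqrt\gamma$ and $\lambda>0$ near $\gamma=0$, with
\begin{equation*}
\frac PE=-\frac13+\frac{\langle q^{-2}\rangle}{\lambda^2}-\frac{\pi\langle q^{-3}\rangle}{2\lambda^3}\sqrt\gamma+\mathcal{O}(\gamma).
\end{equation*}
The zero at $\gamma=0$ is simple. By the implicit function theorem, $L_c$ is a \textit{convergent} power series in $\sqrt\gamma$,
\begin{equation}\label{series}
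\boxed{L_c=\sqrt{3\gamma\langle q^{-2}\rangle}-\frac{\pi\langle q^{-3}\rangle}{4\langle q^{-2}\rangle}\,\gamma+\mathcal{O}(\gamma^{3/2}).}
\end{equation}
For a line, put $\tilde q_c=q_0L_c$. Inverting \eqref{series} gives $\gamma=\tilde q_c^2/3+\pi\tilde q_c^3/18+\mathcal{O}(\tilde q_c^4)$. The function $F$ of [5] is $F(x)=-\int_0^xK\,dx'$. By \eqref{split}, \eqref{expand} and $C_0=\pi/4$, it equals $x/3-\pi/4+\gamma/x-\pi\gamma^2/4x^2+\mathcal{O}(\gamma x+\gamma^3/x^3)$ for $\gamma<x\le\pi/2$. Therefore
\begin{equation}
1-\eta=\frac23\tilde q_c^2+\frac{\pi}{9}\tilde q_c^3+\mathcal{O}(\tilde q_c^4),\qquad
F(\tilde q_c)=-\frac\pi4+\frac23\tilde q_c+\frac{\pi}{36}\tilde q_c^2+\mathcal{O}(\tilde q_c^3).
\end{equation}
The coefficients $0.349$ and $0.0872$ in Eqs.\ (7) and (8) of [5] are thus $\pi/9$ and $\pi/36$.

Finally, let $\eta=e^{-2\gamma-2i\varphi}$ approach 1 along any path inside the unit disk, again for a band-limited spectrum. Now $K=-\frac13+\frac12\int_{-1}^1du\,u^2\mathcal{D}(ux-\varphi)$, with $\mathcal{D}$ given by the sum in \eqref{D}. Put $w=\varphi+i\gamma$ and take $2|w|\le x\le1$. The terms $n\ne0$ contribute $\mathcal{O}(\gamma)$, and the term $n=0$ contributes
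\begin{equation*}
\frac{1}{2x^3}\,\text{Im}\int_{-x}^{x}\frac{y^2\,dy}{y-w}
=\frac{\gamma}{x^2}+\frac{\pi(\varphi^2-\gamma^2)}{2x^3}-\frac{\text{Im}\left[w^2\,\text{artanh}(w/x)\right]}{x^3}
=\frac{\gamma}{x^2}\left[1+\mathcal{O}\!\left(\frac{|w|}{x}\right)\right]+\frac{\pi\varphi^2}{2x^3}.
\end{equation*}
In the last step we used that $w^2\,\text{artanh}(w/x)$ is real for real $w$ and has derivative $\mathcal{O}(|w|^2/x)$. Consider the positive root of
\begin{equation}\label{cubic}
\boxed{L^3=3\gamma\langle q^{-2}\rangle L+\frac{3\pi}{2}\varphi^2\langle q^{-3}\rangle.}
\end{equation}
It is of order $\gamma^{1/2}+|\varphi|^{2/3}\gg|w|$, so the error terms vanish there. The force therefore turns from repulsive to attractive at a separation asymptotic to this root. The phase controls the result as soon as $|\varphi|\gg\gamma^{3/4}$.

\section*{Thin passive plates}

Consider two identical thin plates. The normal fluid velocity is continuous across each plate, and the pressure jump is $Z(q,u)$ times that velocity. With time dependence $e^{-i\omega t}$, fluid density $\rho$ and sound speed $c$, the reflection and transmission coefficients are [10,11]
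\begin{equation}\label{rt}
r=\frac{\zeta}{1+\zeta},\qquad t=\frac{1}{1+\zeta},\qquad\zeta\equiv\frac{uZ}{2\rho c}=-i|\zeta|e^{i\theta}.
\end{equation}
Passivity means $\text{Re}\,\zeta\ge0$, or $0\le\theta\le\pi$. The values $\theta=0$, $\pi/2$ and $\pi$ describe a pure mass, resistance and stiffness. We assume that $Z$ is bounded on the support of the spectrum, and nonzero except possibly at isolated angles.

For a highly reflecting lossless plate, \eqref{rt} gives $|\varphi|\simeq\sqrt{2\gamma}$, so the phase dominates. It also varies with angle, which \eqref{cubic} does not allow for. In addition, the mode counting behind \eqref{P} does not apply to plates that absorb noise without re-emitting it. We therefore calculate the pressure directly from the incident waves.

Uncorrelated waves arriving from the two sides are statistically equivalent to an equal mixture of an even pair and an odd pair. Take one such pair, with unit amplitude at the outer face of each plate, and put
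\begin{equation*}
y=uqL,\qquad d_\pm=1\mp e^{iy}.
\end{equation*}
The wave leaving a plate into the gap has amplitude $a=t\pm re^{iy}a$, so $a=1/(1+\zeta d_\pm)$. The wave leaving on the outer side has amplitude $b=1-ad_\pm$, by continuity of velocity. Since $|d_\pm|^2=2\,\text{Re}\,d_\pm$, these satisfy $1-|b|^2=2|ad_\pm|^2\,\text{Re}\,\zeta$.

The radiation stress used in [2,3] is proportional, in each region, to $u^2$ times the sum of the squared amplitudes. The net outward stress is thus proportional to $u^2(2|a|^2-1-|b|^2)=2u^2(J_\pm-1)$, with $J_\pm$ defined below. A rigid plate exposed on one side feels the pressure $E/3$, which fixes the normalization. We obtain $P=E\langle K\rangle$ with
\begin{equation}\label{thin}
K=\int_0^1du\,u^2\left[\frac{J_++J_-}{2}-1\right],\qquad
J_\pm\equiv\frac{1+|d_\pm|^2\,\text{Re}\,\zeta}{|1+\zeta d_\pm|^2}.
\end{equation}
For lossless plates, $|t|^2=1-|r|^2$ and
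\begin{equation}\label{lossless}
\frac{J_++J_-}{2}=\frac{|t|^2(1+|r|^2)}{|1-r^2e^{2iy}|^2}=\frac{1-|\eta|^2}{|1-\eta e^{2iy}|^2},\qquad\eta=r^2,
\end{equation}
which is the mode density of [3]. In general $1-|r|\ge|t|^2/2$, so $|a|\le2/|t|$. The integrand in \eqref{thin} is therefore bounded, and $P$ is continuous in $L$.

The sign of the integrand can be found exactly. Write $D_\pm=|1+\zeta d_\pm|^2$ and $X=\cos\theta\sin y+|\zeta|\cos y$. Expanding the moduli gives
\begin{equation*}
D_\pm(J_\pm-1)=-2|\zeta|^2\pm2|\zeta|X,\qquad
D_\pm=1+2|\zeta|(|\zeta|+\sin\theta)\mp2|\zeta|(X+\sin\theta\cos y).
\end{equation*}
Adding the two parities and completing the square in $\cos y$,
\begin{align}
\frac{J_++J_-}{2}-1&=\frac{2|\zeta|^2}{D_+D_-}\Big\{2X(X+\sin\theta\cos y)-1-2|\zeta|(|\zeta|+\sin\theta)\Big\}\nonumber\\
&=\frac{2|\zeta|^2}{D_+D_-}\Big\{Q\sin^2y-\big[\cos y-(2|\zeta|+\sin\theta)\cos\theta\sin y\big]^2\Big\},\label{square}
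\end{align}
where
\begin{equation*}
Q\equiv2|\zeta|(|\zeta|+\sin\theta)\cos2\theta-\left(\cos^4\theta-3\cos^2\theta+1\right).
\end{equation*}

At $y=0$, \eqref{square} equals $-2|\zeta|^2/|1+2\zeta|^2$, which lies between $-\frac12$ and 0. For every such pair of plates and every spectrum,
\begin{equation}\label{contact}
\boxed{-\frac E6<\lim_{L\to0}P<0.}
\end{equation}
The lower bound is approached as $|Z|\to\infty$, and it is half the attraction of perfect reflectors. By contrast, constant real $\eta$ gives the repulsion $2\eta E/[3(1-\eta)]$ at contact [5].

Next, if $\cos^2\theta\le(3-\sqrt5)/2$, then $\cos2\theta<0$ and $\cos^4\theta-3\cos^2\theta+1\ge0$. Hence $Q<0$, and \eqref{square} is negative for all $y$. Since $|\cos\theta|=|\text{Im}\,Z|/|Z|$,
\begin{equation}\label{golden}
\boxed{|\text{Im}\,Z|\le\frac{\sqrt5-1}{2}\,|Z|\ \text{ at all incident frequencies and angles}\quad\Longrightarrow\quad P<0\ \text{ for all }L.}
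\end{equation}
For individual waves the constant is the best possible. If $|\cos\theta|$ is larger, then $Q>0$ for small $|\zeta|$, and \eqref{square} is positive at the separations where the square vanishes. Note that $r$ is real only when $Z$ is real. Thin passive plates with real reflectivity therefore \textit{never} repel, in any spectrum.

\section*{Heavy plates}

We now take $Z=-i\omega me^{i\theta}$, where $m$ is the mass per unit area and $0\le\theta\le\pi/2$ is a loss angle. Define the length $\mu\equiv m/2\rho$, so that $|\zeta|=\mu qu$. We first estimate $K$ for $4/\mu q^2\le L\le1/q$, a range in which $y\le1$. All implied constants in this estimate are absolute.

For the odd pair, $\text{Re}(\zeta d_-)=2|\zeta|\cos(y/2)\sin(\theta+y/2)\ge0$ and $|d_-|\ge1$. Thus
\begin{equation*}
J_-\le\frac{1+|\zeta||d_-|^2}{1+|\zeta|^2|d_-|^2}\le\frac{2}{|\zeta|},
\end{equation*}
and $J_-$ contributes at most $1/2\mu q$ to $K$. For the even pair, $\zeta d_+=-ve^{i(\theta+y/2)}$ with $v\equiv2\mu qu\sin(y/2)$, and
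\begin{equation}\label{Jplus}
J_+=\frac{1+2v\sin\theta\sin(y/2)}{(1-v)^2+W^2},\qquad W\equiv2\sqrt v\,\sin\left(\frac\theta2+\frac y4\right).
\end{equation}
The peak at $v=1$ is the mass--air--mass resonance. To resolve it, define
\begin{equation*}
u_0\equiv\frac{1}{q\sqrt{\mu L}}\le\frac12,\qquad\epsilon\equiv\sqrt{\frac L\mu}=u_0qL\le\frac12,\qquad\psi\equiv\theta+\frac\epsilon2,\qquad u=u_0\xi.
\end{equation*}
Then $y=\epsilon\xi$ and $v=(2\xi/\epsilon)\sin(\epsilon\xi/2)$, and $J_+$ contributes $\frac12u_0^3\int_0^{1/u_0}d\xi\,\xi^2J_+$ to $K$. Throughout the range of integration, $0.95\,\xi^2\le v\le\xi^2$ and $dv/d\xi\ge1.8\,\xi$. In particular $v>3$ at the upper limit.

Where $v\le\frac12$, $J_+$ is bounded and the $\xi$-integral is $\mathcal{O}(1)$. Where $v\ge\frac32$, we have $J_+\le9(v^{-2}+y/v)=\mathcal{O}(\xi^{-4}+\epsilon/\xi)$, and the integral is $\mathcal{O}(1+\epsilon/u_0^2)$. With $h=v-1$, the remaining part is
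\begin{equation*}
\int_{-1/2}^{1/2}\frac{f(h)\,dh}{h^2+W(h)^2},\qquad f\equiv\xi^2\left[1+2v\sin\theta\sin(y/2)\right]\frac{d\xi}{dv}.
\end{equation*}
On this interval $f$, $f'$ and $f''$ are bounded, $W/\psi$ is bounded above and away from zero, and $W'=\mathcal{O}(\psi)$. Replacing $W(h)$ by $W(0)$ thus changes the integrand by $\mathcal{O}\big(\psi^2|h|/(h^2+\psi^2)^2\big)$, whose integral is $\mathcal{O}(1)$. Next write $f=f(0)+f'(0)h+\mathcal{O}(h^2)$. The linear term integrates to zero and the remainder to $\mathcal{O}(1)$, which leaves $\pi f(0)/W(0)+\mathcal{O}(1)$.

At $h=0$ we have $\xi=1+\mathcal{O}(\epsilon^2)$, so $f(0)=\frac12+\mathcal{O}(\epsilon)$ and $W(0)=\psi+\mathcal{O}(\psi^3)$. The resonant part is therefore $\pi/2\psi+\mathcal{O}(1)$. Collecting terms and using $\epsilon u_0=1/\mu q$,
\begin{equation}\label{kernel}
K=-\frac13+\frac{\pi u_0^3}{4\theta+2\epsilon}+\mathcal{O}\!\left(u_0^3+\frac{1}{\mu q}\right).
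\end{equation}
This holds at each frequency separately, so $m$ and $\theta$ may depend on $q$. If they are constant and the spectrum is band-limited, then for $4/\mu q_1^2\le L\le1/q_2$,
\begin{equation}\label{heavy}
\frac PE=-\frac13+\frac{\pi\langle q^{-3}\rangle}{2\Lambda(L)}\left[1+\mathcal{O}(\theta+\epsilon)\right]+\mathcal{O}\!\left(\frac{1}{\mu q_1}\right),\qquad
\Lambda(L)\equiv\mu L^2+2\theta(\mu L)^{3/2}.
\end{equation}

Let $\mu\to\infty$ and $\theta\to0$ at any relative rate. Then $\epsilon\le(\mu q_2)^{-1/2}\to0$. Also, $\Lambda$ tends to zero at the lower end of the range and to infinity at the upper end. The pressure therefore falls from an arbitrarily large repulsion to nearly $-E/3$. In view of \eqref{contact}, the critical separation is now the \textit{outer} edge of a repulsive window. Since $\frac32\le d\ln\Lambda/d\ln L\le2$, every zero of $P$ in the range is asymptotic to the unique solution of
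\begin{equation}\label{law}
\boxed{\mu L_c^2+2\theta(\mu L_c)^{3/2}=\frac{3\pi}{2}\langle q^{-3}\rangle.}
\end{equation}
The force is restoring on both sides of $L_c$.

The inner edge of the window is of order $1/\mu$. Indeed, for $L\le1/4\mu q_2^2$ we have $v\le\frac14$, so $J_+\le\frac{16}{9}(1+y/4)$. The bound on $J_-$ still holds, and $K\le-\frac13+\frac{8}{27}+\mathcal{O}(1/\mu q_1)$ is negative for large $\mu$. The force thus turns repulsive between $1/4\mu q_2^2$ and $4/\mu q_1^2$.

At fixed spectrum, Eq.\ \eqref{law} has two regimes,
\begin{equation}\label{regimes}
L_c\simeq\left[\frac{3\pi\rho\langle q^{-3}\rangle}{m}\right]^{1/2}\quad(\theta\mu^{3/4}\to0),\qquad\qquad
L_c\simeq\frac{2\rho}{m}\left[\frac{3\pi\langle q^{-3}\rangle}{4\theta}\right]^{2/3}\quad(\theta\mu^{3/4}\to\infty).
\end{equation}
To compare with [5], take lossless plates and a line at $q_0$, and let $\eta_0=r^2$ at normal incidence. Then $1-|\eta_0|=(1+\mu^2q_0^2)^{-1}$ is the fraction of power that one plate transmits, and
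\begin{equation}\label{quarter}
\boxed{q_0L_c\simeq\sqrt{\frac{3\pi}{2}}\,\left(1-|\eta_0|\right)^{1/4}.}
\end{equation}
Equivalently, $q_0L_c\simeq(3\pi|1-\eta_0|/4)^{1/2}$, where $|1-\eta_0|$ is dominated by the phase. Using $|\eta_0|$ in the constant-reflectivity law underestimates $L_c$ by a factor that diverges like $(\mu q_0)^{1/2}$.

For example, take the flat band from 4.8 to 16 kHz used in [5], and lossless plates in air with $m=2.4\text{ kg/m}^2$, so that $\mu=1$ m. Eq.\ \eqref{regimes} gives $L_c\approx1.2$ mm. Here $1-|\eta_0|<1.3\cdot10^{-4}$ across the band, for which the first line of \eqref{Lc} gives less than $0.09$ mm.

The scaling $L_c\propto\mu^{-1/2}$ survives bending stiffness. For a lossless plate of flexural rigidity $B$ [11],
\begin{equation*}
\zeta=-i\mu qu\,A(u),\qquad A(u)\equiv1-\Omega^2(1-u^2)^2,\qquad\Omega\equiv q/q_*,
\end{equation*}
where $q_*=c\sqrt{m/B}$ is the coincidence wavenumber. Assume a band-limited spectrum that vanishes near $q_*$, and let $\mu\to\infty$ with $q_*$ and $\mu L^2$ fixed. Then $x\to0$ and $N\equiv\mu q^2L\to\infty$. Eq.\ \eqref{thin} gives
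\begin{align*}
J_+&=\left[1-2v\cos(y/2)+v^2\right]^{-1}, & v&=Nu^2A(u)\,\frac{\sin(y/2)}{y/2},\\
J_-&=\left[1+2v_-\sin(y/2)+v_-^2\right]^{-1}, & v_-&=2\mu quA(u)\cos(y/2).
\end{align*}
Both tend to zero for almost every $u$. Moreover, $J_-\le\sec^2(y/2)$, and $J_+\le4$ outside the set $I$ where $|v-1|\le\frac12$. By bounded convergence, only $J_+$ on $I$ contributes in the limit.

Since $A$ is nondecreasing, $v$ increases wherever it is positive, and $I$ is an interval. It shrinks to $u=0$ if $\Omega<1$, and to the zero of $A$ at $u^2=1-1/\Omega$ if $\Omega>1$. On $I$ we have $dv/du=Nu(2A+uA')[1+\mathcal{O}(x^2)]$, and $2A+uA'\to1/\Sigma$, where
\begin{equation*}
\Sigma\equiv\frac{1}{2(1-\Omega^2)}\quad(\Omega<1),\qquad\qquad\Sigma\equiv\frac{1}{4(\Omega-1)}\quad(\Omega>1).
\end{equation*}
Changing variables,
\begin{equation*}
\frac12\int_Idu\,u^2J_+=\int_{1/2}^{3/2}dv\,\frac{u}{x\,dv/du}\cdot\frac{y/2}{(1-v)^2+4v\sin^2(y/4)}.
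\end{equation*}
The first factor tends uniformly to $\Sigma/Nx=\Sigma/\mu q^3L^2$. In the second, $y\to0$ and $0<d\ln y/dv\le[1+\mathcal{O}(x^2)]/2v$. Rescaling $v-1$ by the value of $y/2$ at $v=1$ and using dominated convergence, its integral tends to $\int_{-\infty}^\infty dh/(1+h^2)=\pi$. These limits are uniform over the spectrum, so
\begin{equation}\label{bend}
\frac PE\to-\frac13+\frac{\pi\langle\Sigma q^{-3}\rangle}{\mu L^2}\quad\Longrightarrow\quad
\boxed{L_c\simeq\left[\frac{6\pi\rho\langle\Sigma q^{-3}\rangle}{m}\right]^{1/2}.}
\end{equation}
For $B\to0$ we have $\Sigma=\frac12$ and recover the first law in \eqref{regimes}. Above coincidence the resonance moves from grazing incidence to the coincidence angle, which changes the coefficient but not the exponent.

\section*{Conclusions}

The critical separation of the acoustic Casimir force has no universal exponent. At constant real reflectivity, the square-root law of [5] holds precisely when $\langle q^{-2}\rangle$ is finite, and power-law infrared tails give the other exponents in \eqref{Lc}. For thin passive plates, the force at contact is attractive. Heavy plates with small loss still repel strongly, but only within a window. Its outer edge is set by $\langle q^{-3}\rangle$, the mass and the loss angle through \eqref{law}, and sufficiently resistive plates have no such window.

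These results share the idealizations of [2,3,5], namely infinite plates and an inviscid fluid. The resonant wave in the gap is weakly damped and travels far along the plates. Edge leakage and boundary-layer losses would therefore have to be included before comparing with a measurement on small plates. We have also not treated noise at the coincidence frequency, where $\Sigma$ diverges.

We close by noting that the attraction at contact does not depend on the plates being identical. For two lossless plates without bending stiffness, of masses $m_A$ and $m_B$, put $\beta_{A,B}=2\rho/(m_{A,B}\,qu)$. Then $\eta^{-1}=(1+i\beta_A)(1+i\beta_B)$, and the mode density of [3] at $L=0$ satisfies
\begin{equation*}
\frac{1-|\eta|^2}{|1-\eta|^2}-1=-\frac{2\beta_A\beta_B}{(\beta_A+\beta_B)^2+\beta_A^2\beta_B^2}<0.
\end{equation*}
As both masses grow at a fixed ratio, the contact pressure tends to $-2Em_Am_B/[3(m_A+m_B)^2]$. The limit of perfect reflection is thus singular in one more respect: the force at contact retains a dependence on the ratio of the masses.

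\section*{References}

\noindent [1] H. B. G. Casimir, ``\textit{On the attraction between two perfectly conducting plates},'' Proc. K. Ned. Akad. Wet. 51, 793 (1948).

\noindent [2] A. Larraza, C. D. Holmes, R. T. Susbilla, and B. Denardo, ``\textit{The force between two parallel rigid plates due to the radiation pressure of broadband noise: An acoustic Casimir effect},'' J. Acoust. Soc. Am. 103, 2267 (1998).

\noindent [3] J. B\'arcenas, L. Reyes, and R. Esquivel-Sirvent, ``\textit{Acoustic Casimir pressure for arbitrary media},'' J. Acoust. Soc. Am. 116, 717 (2004).

\noindent [4] S. A. Ellingsen, ``\textit{Frequency spectrum of the Casimir force: interpretation and a paradox},'' arXiv:0804.2554 (2008).

\noindent [5] T. J. Liebau, ``\textit{Singularities in the acoustic Casimir pressure as a function of reflectivities},'' arXiv:2106.09521 (2021).

\noindent [6] R. Messina and M. Antezza, ``\textit{Scattering-matrix approach to Casimir-Lifshitz force and heat transfer out of thermal equilibrium between arbitrary bodies},'' Phys. Rev. A 84, 042102 (2011).

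\noindent [7] S. Ostermann, M. Sonnleitner, and H. Ritsch, ``\textit{Scattering approach to two-colour light forces and self-ordering of polarizable particles},'' arXiv:1310.6246 (2013).

\noindent [8] D. Holzmann and H. Ritsch, ``\textit{Tailored long range forces on polarizable particles by collective scattering of broadband radiation},'' arXiv:1607.03686 (2016).

\noindent [9] X. Fan et al., ``\textit{Highly asymmetric interaction forces induced by acoustic waves in coupled plate structures},'' arXiv:1507.01864 (2015).

\noindent [10] A. London, ``\textit{Transmission of reverberant sound through double walls},'' J. Acoust. Soc. Am. 22, 270 (1950).

\noindent [11] F. Fahy and P. Gardonio, \textit{Sound and Structural Vibration: Radiation, Transmission and Response}, 2nd ed. (Academic Press, 2007).

\end{document}
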